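\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rotationally symmetric curvatures on the sphere]{Conformal metrics on the sphere with rotationally symmetric curvature: the Chen--Li condition is not sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which rotationally symmetric functions $K$ are Gaussian or scalar curvatures of conformal metrics on $\Sph^n$. Chen and Li proved that a non-constant $K$ must be non-monotone in the region where it is positive, and asked whether this is enough. The answer is known to be affirmative under non-degeneracy or flatness assumptions. We show that it is negative in every dimension $n\geq2$, already for positive polynomials, which can be taken cubic on $\Sph^2$ and $\Sph^3$. On $\Sph^2$ we also determine which shapes do force solvability: a positive piecewise monotone profile remains a curvature under all monotone reparametrizations of the latitude if and only if it takes the same value at the two poles. As far as we know, no smooth counterexample was available in dimensions two and three.
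\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sph^n,g_0)$ be the round sphere, with $n\geq 2$, and let $K$ be a function on it. The Nirenberg problem consists in deciding whether some conformal metric $g=e^{2u}g_0$ has scalar curvature $n(n-1)K$. When this happens we say that $K$ is \textit{a curvature}, and that $u$ is a \textit{solution} for $K$. In dimension two, $K$ is the Gaussian curvature of $g$ and the equation to be solved is
\begin{equation}\label{eq:two}
-\Delta u+1=Ke^{2u}\quad\text{in }\Sph^2,
\end{equation}
whereas for $n\geq3$ the positive function $U=e^{\frac{n-2}{2}u}$ has to satisfy
\begin{equation}\label{eq:high}
-\frac{4}{n(n-2)}\Delta U+U=KU^{\frac{n+2}{n-2}}\quad\text{in }\Sph^n.
\end{equation}
Integration shows that $K$ must be positive somewhere. A deeper restriction comes from the M\"obius group: by the work of Kazdan and Warner \cite{KW} and of Bourguignon and Ezin \cite{BE}, every solution satisfies
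\begin{equation}\label{eq:KW}
\int_{\Sph^n}X(K)\,e^{nu}\,dV_{g_0}=0\quad\text{for every conformal vector field }X.
\end{equation}

\medskip

Symmetry was the first tool used to get around this obstruction. Moser \cite{Moser} solved \eqref{eq:two} for all even functions that are positive somewhere, and Hong \cite{Hong} obtained sufficient conditions for functions invariant under the rotations about an axis. We are concerned with this last class, that is,
\[
K(x)=f(x_{n+1}),\qquad f:[-1,1]\to\R,
\]
and we call $f$ the \textit{profile} of $K$. If $f$ is not constant, \eqref{eq:KW} forces $f'$ to change sign. Chen and Li \cite{CL95} sharpened this to the following necessary condition:
\begin{equation}\label{CL}\tag{CL}
f\text{ is positive somewhere, and }f'\text{ changes sign in }\{f>0\}.
\end{equation}

\smallskip

Whether \eqref{CL} is also sufficient is the question raised in \cite{CL01}. On $\Sph^2$, a theorem of Xu and Yang \cite{XY} gives an affirmative answer for non-degenerate $K$, meaning that the second derivative along the meridians does not vanish at critical points, poles included. For $n\geq3$, an affirmative answer is obtained in \cite{CL01} when the order of flatness of $K$ at its critical points lies in the interval $(n-2,n)$. Some assumption is needed when $n\geq4$, because of the examples of Bianchi \cite{Bianchi}, which lie on the lower side of this interval. That side is not available to smooth functions if $n=2,3$. We are not aware of an answer for general smooth $K$ in these two dimensions, which include Nirenberg's original setting, nor for functions that are flat of order greater than $n-2$ in higher dimensions.

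\medskip

Our first result answers the question in the negative in all these cases.

\begin{theorem}\label{th:poly}
For every $n\geq2$ there exist a polynomial $p$, whose derivative changes sign in $(-1,1)$, and $\delta_0>0$ such that
\[
K=1+\delta\,p(x_{n+1}),\qquad 0<\abs{\delta}\leq\delta_0,
\]
is positive and is not a curvature on $\Sph^n$. The order of flatness of $K$ at each critical point is greater than $n-2$. For $n=2$ and $n=3$ one can take
\[
p(t)=8t^3-21t^2+18t.
\]
\end{theorem}

Condition \eqref{CL} only involves the shape of the profile, that is, the list of its successive extreme values. One could hope to repair it by asking for more oscillations, or for larger ones. To examine this possibility, let us call \textit{reparametrization} any smooth non-decreasing map $h$ of $[-1,1]$ onto itself. The profiles $f$ and $f\circ h$ have the same shape. We say that $f$ is \textit{piecewise monotone} if $[-1,1]$ splits into finitely many intervals on which $f$ is monotone. On $\Sph^2$ we can tell exactly which positive shapes guarantee a solution.

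\begin{theorem}\label{th:shape}
Let $f\in C^\infty([-1,1])$ be positive and piecewise monotone. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $f(h(x_3))$ is a curvature on $\Sph^2$ for every reparametrization $h$;
\item[(ii)] $f(-1)=f(1)$.
\end{enumerate}
\end{theorem}

Here $f$ need not be close to a constant, and the statement concerns all solutions, symmetric or not. Together with \cite{XY}, it shows that every positive non-monotone shape with different values at the poles is shared by a function that is a curvature and by another one that is not. Hence no condition on the shape alone can be both necessary and sufficient. Near the constants, the non-existence part holds in all dimensions.

\begin{theorem}\label{th:alldim}
Let $n\geq2$ and let $f$ be real analytic on $[-1,1]$, with $f(-1)\neq f(1)$. Then there exist a reparametrization $h$ and $\delta_0>0$ such that $1+\delta f(h(x_{n+1}))$ is not a curvature on $\Sph^n$ for $0<\abs\delta\leq\delta_0$.
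\end{theorem}

Let us describe the arguments. In the situations we consider, the volume element of any solution is comparable to that of a round metric $\psi^*g_0$, where $\psi$ is a M\"obius map over which we have no control. It is then enough to violate \eqref{eq:KW} with a vector field that is allowed to depend on $\psi$, and two fields turn out to be sufficient. In Theorem \ref{th:poly}, $K$ is so flat at one pole that a metric concentrated there feels the global trend of the profile more than the local one. In Theorems \ref{th:shape} and \ref{th:alldim}, we squeeze the monotone pieces of $f$ into bands near the equator whose widths have different orders of magnitude. Whatever $\psi$ is, either a single band dominates the identity for one field, or a group of thin bands acts as a single non-zero jump in the identity for the other.

\smallskip

For the existence part we use the mean field functional on symmetric functions. An improved Moser--Trudinger inequality provides coercivity once the mass is balanced. The only non-compact direction that remains is the motion of the mass towards a pole, and condition (ii) gives the same energy to its two ends.

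\medskip

The compactness results we rely on are due to Chang, Gursky and Yang \cite{CGY}, Schoen and Zhang \cite{SZ} and Li \cite{Li}. The idea of combining compactness with \eqref{eq:KW} to rule out solutions is not new either. It appears in the work of Han and Li \cite{HL}, who showed that the Kazdan--Warner type conditions are not sufficient for general positive functions when $2\leq n\leq4$, and in the non-existence results for Morse functions of Struwe \cite{Struwe} and of Malchiodi and Mayer \cite{MM}. Integrals of $K$ against round volume elements are also the basic object of the perturbation theory in \cite{CY91,AGP}. Finally, we point out that our constants $\delta_0$ are not explicit, and that we do not treat sign-changing profiles in Theorem \ref{th:shape}.

\section{Notation and preliminaries}

Here we introduce cylindrical coordinates and rewrite \eqref{eq:KW} in the form that is used later.

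\subsection{Notation}
The letters $c$ and $C$ stand for positive constants whose values may vary, and $A\asymp B$ means $cB\leq A\leq CB$. Integrals over spheres are taken with respect to the standard measure, and $\fint$ denotes the mean value. All prescribed functions are at least of class $C^2$.

We parametrize the complement of the poles $N=e_{n+1}$ and $S=-e_{n+1}$ by
\[
x=\left(\frac{\theta}{\cosh s},\tanh s\right),\qquad (s,\theta)\in\R\times\Sph^{n-1},\qquad g_0=\frac{ds^2+d\theta^2}{\cosh^2s}.
\]
A function with profile $f$ is then written as $k(s)=f(\tanh s)$.

\subsection{Round metrics}
For a M\"obius map $\varphi$, let $\abs{\varphi'}$ be its conformal factor, and set
\[
u_\varphi=u\circ\varphi+\log\abs{\varphi'}.
\]
If $u$ is a solution for $K$, then $u_\varphi$ is a solution for $K\circ\varphi$. The solutions for $K=1$ are exactly the functions $\log\abs{\psi'}$ with $\psi$ M\"obius (see \cite{Obata} for $n\geq3$), and
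\[
\abs{\psi'}(x)=\left(\sqrt{1+\abs\xi^2}-\xi\cdot x\right)^{-1}\quad\text{for some }\xi\in\R^{n+1}.
\]
We say that $v$ is \textit{balanced} if $\int_{\Sph^n}x\,e^{nv}=0$. The last formula shows that the only balanced solution for $K=1$ is $v=0$. It also shows that, after a choice of orthonormal coordinates in $\R^n$,
\begin{equation}\label{eq:round}
\psi^*g_0=\frac{\e^2}{D^2}\,(ds^2+d\theta^2),\qquad D=\cosh(s-\sigma)-\rho\,\theta_1,\qquad \e=\sqrt{1-\rho^2},
\end{equation}
for some $\sigma\in\R$ and $\rho\in[0,1)$. We define
\[
M(s)=\int_{\Sph^{n-1}}D^{-n}\,d\theta,\qquad d(s)=\abs{s-\sigma}+\e .
\]

\begin{lemma}\label{lem:kernel}
The following estimates hold with constants depending only on $n$.
\begin{enumerate}
\item[(a)] $M(s)\leq Ce^{-n\abs{s-\sigma}}$ if $\abs{s-\sigma}\geq1$, and $M(s)\asymp d(s)^{-n-1}$ if $\abs{s-\sigma}\leq1$.
\item[(b)] $\int_{\{\theta_1\leq1/2\}}D^{-n}\,d\theta\leq Ce^{-n\abs{s-\sigma}}$.
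\item[(c)] $(\e+\abs{\partial_sD})/D\leq C\left(1+1/d(s)\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\abs{s-\sigma}\geq1$ or $\theta_1\leq1/2$, then $D\geq ce^{\abs{s-\sigma}}$. This gives (b) and the first half of (a). For $\abs{s-\sigma}\leq1$ we have
\[
D=\left(\cosh(s-\sigma)-1\right)+\frac{\e^2}{1+\rho}+\frac\rho2\abs{\theta-e_1}^2\asymp d(s)^2+\abs{\theta-e_1}^2,
\]
both sides being of order one when $\rho\leq1/2$. Integrating over $\Sph^{n-1}$ we get the second half of (a). Lastly, put $R^2=\sinh^2(s-\sigma)+\e^2$. Then $\e+\abs{\partial_sD}\leq2R$, $R\geq d(s)/2$, and
\[
D\geq\cosh(s-\sigma)-\rho=\frac{R^2}{\cosh(s-\sigma)+\rho}\geq\frac{R^2}{2(1+R)},
\]
from which (c) follows.
\end{proof}

\subsection{Two Kazdan--Warner identities}
Notice that no symmetry is required of the solution in the next statement.

\begin{lemma}\label{lem:KW}
Let $u$ be a solution for $K=\gamma+\delta k(s)$, where $\gamma$ and $\delta\neq0$ are constants. Given a M\"obius map $\varphi$, set $\psi=\varphi^{-1}$ and $w=\exp(n\,u_\varphi\circ\psi)$, and let $D$ be as in \eqref{eq:round}. Then, for every $s_0\in\R$,
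\begin{align}
&\int_\R k'(s)\int_{\Sph^{n-1}}wD^{-n}\,d\theta\,ds=0,\label{eq:KW1}\\
&\int_\R k'(s)\sinh(s-s_0)\int_{\Sph^{n-1}}\theta_1\,wD^{-n}\,d\theta\,ds=0.\label{eq:KW2}
\end{align}
\end{lemma}

\begin{proof}
Since $e^{2u}g_0=\psi^*(e^{2u_\varphi}g_0)$, the volume element of this metric is $\e^nwD^{-n}ds\,d\theta$. Moreover, $X(K)=\delta k'(s)X(s)$. In the stereographic coordinate $y=e^s\theta$, the dilation field has $X(s)=1$, the translation $\partial_{y_1}$ has $X(s)=e^{-s}\theta_1$, and the image of the latter under the inversion $s\mapsto-s$ has $X(s)=-e^{s}\theta_1$. Both identities now follow from \eqref{eq:KW}.
\end{proof}

\section{Compactness modulo the M\"obius group}

The purpose of this section is to control the weight $w$ of Lemma \ref{lem:KW}. In dimension two, the estimate we need goes back to \cite{CGY}. It is essential for us that no derivative of $K$ enters it, so we include a short proof.

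\begin{proposition}\label{pr:two}
Let $0<\kappa_0\leq K\leq\kappa_1$ on $\Sph^2$ and let $u$ be a solution for $K$. Then there is a M\"obius map $\varphi$ such that $u_\varphi$ is balanced and
\[
\norm{u_\varphi}_{C^1(\Sph^2)}\leq C(\kappa_0,\kappa_1).
\]
\end{proposition}

\begin{proof}
By Hersch's lemma \cite{Hersch}, we can choose $\varphi$ so that $v=u_\varphi$ is balanced. Let $d\mu=e^{2v}dV_{g_0}$ and $d\nu=(K\circ\varphi)\,d\mu$. The Gauss--Bonnet theorem gives $\nu(\Sph^2)=4\pi$, so the area $A=\mu(\Sph^2)$ lies between $4\pi/\kappa_1$ and $4\pi/\kappa_0$.

We first show that $\mu$ does not concentrate. Let $B_r$ be the round ball of radius $r<1/2$ about a point $z$. From $\int x\cdot z\,d\mu=0$ and $\cos\sqrt r\geq1/2$ we get $\mu(\Sph^2\setminus B_{\sqrt r})\geq A/3$. Take a logarithmic cut-off $\zeta$, equal to $1$ on $B_r$ and to $0$ outside $B_{\sqrt r}$. By Lichnerowicz's theorem, the first positive eigenvalue of $e^{2v}g_0$ is at least $2\kappa_0$. As the Dirichlet integral is conformally invariant,
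\[
\frac{C}{\abs{\log r}}\geq\int_{\Sph^2}\abs{\nabla\zeta}^2\geq\frac{\kappa_0}{A}\iint(\zeta(x)-\zeta(y))^2\,d\mu(x)\,d\mu(y)\geq\frac{2\kappa_0}{3}\,\mu(B_r).
\]
Hence we can fix $r=r(\kappa_0,\kappa_1)$ such that $\nu(B_{2r})\leq\pi$ for every centre $z$.

Now we argue as in \cite{BM}. Let $\bar v=\fint v$. For $x\in B_r$, Green's formula and Jensen's inequality give
\[
e^{3(v(x)-\bar v)}\leq C\exp\left(\frac{3}{2\pi}\int_{B_{2r}}\log\frac{2}{\abs{x-y}}\,d\nu(y)\right)\leq C\int_{B_{2r}}\left(\frac2{\abs{x-y}}\right)^{3/2}\frac{d\nu(y)}{\nu(B_{2r})}.
\]
Integrating and covering the sphere by such balls, we see that $e^{2(v-\bar v)}$ is bounded in $L^{3/2}$. The lower bound for $A$ then bounds $\bar v$ from below, while the upper bound for $A$ and Jensen's inequality bound it from above. By \eqref{eq:two}, $v$ is bounded in $W^{2,3/2}\subset C^0$. Using the equation once more, it is bounded in $C^1$.
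\end{proof}

In higher dimensions we work near the constants. Set $\beta=n-\frac32$. We call $F\in C^n(\Sph^n)$ \textit{admissible} if, for some $L>0$,
\begin{equation}\label{eq:flat}
\vert\nabla^\ell F\vert\leq L\abs{\nabla F}^{\frac{\beta-\ell}{\beta-1}}\quad\text{on }\Sph^n,\qquad\text{for }2\leq\ell\leq n-2.
\end{equation}
This condition is empty for $n=2,3$.

\begin{proposition}\label{pr:small}
Let $n\geq2$, let $F$ be admissible, and let $u_j$ be solutions for $K_j=1+\delta_jF$, where $\delta_j\to0$. Then, along a subsequence, there are M\"obius maps $\varphi_j$ such that $(u_j)_{\varphi_j}\to0$ uniformly.
\end{proposition}

\begin{proof}
For $n=2$, Proposition \ref{pr:two} gives a subsequence of $(u_j)_{\varphi_j}$ that converges uniformly to a balanced solution for $K=1$, that is, to zero.

For $n\geq3$ we use the following theorem, proved in \cite{CGY,SZ} for $n=3$ and in \cite{Li} in general; see \cite[Section 1.3]{JLX} for this formulation. \textit{Suppose that $K_j\to1$ uniformly, that $K_j$ is bounded in $C^{n-2,1/2}(\Sph^n)$, and that $K_j$ satisfies \eqref{eq:flat} with $L$ independent of $j$. Then, along a subsequence, either $u_j$ is uniformly bounded from above, or $(u_j)_{\varphi_j}\to0$ uniformly for some M\"obius maps $\varphi_j$.}

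The theorem applies because the exponents in \eqref{eq:flat} belong to $(0,1)$, so that the inequality persists when $F$ is multiplied by $\delta_j$ with $\abs{\delta_j}\leq1$. It remains to consider the first alternative. By \eqref{eq:high}, $K_je^{2u_j}\geq1$ at a maximum point of $u_j$. Elliptic estimates and the strong maximum principle then show that a subsequence of $u_j$ converges uniformly to a solution $\log\abs{\psi'}$ for $K=1$, and we take $\varphi_j=\psi^{-1}$.
\end{proof}

\section{Existence results}

Throughout this section $K$ is a positive, smooth and rotationally symmetric function on $\Sph^2$. We prove that it is a curvature if $K(N)=K(S)$. The variational scheme is in the line of \cite{Moser,Hong,CY87}, and it requires no information on the critical points of $K$.

Let $\mathcal H$ be the Hilbert space of rotationally symmetric functions in $H^1(\Sph^2)$ modulo constants, with norm $\norm{\nabla u}_{L^2}$. On it we consider
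\[
I_K(u)=\fint_{\Sph^2}\left(\abs{\nabla u}^2+2u\right)-\log\fint_{\Sph^2}Ke^{2u},\qquad b(u)=\frac{\int_{\Sph^2}x_3\,e^{2u}}{\int_{\Sph^2}e^{2u}}.
\]
Averaging test functions over the rotations, one sees that a critical point of $I_K$ solves \eqref{eq:two} after adding a constant. A function $v\in\mathcal H$ is balanced exactly when $b(v)=0$. In that case, Aubin's improved inequality \cite{Aubin},
\[
\log\fint_{\Sph^2} e^{2v}\leq\frac34\fint_{\Sph^2}\abs{\nabla v}^2+2\fint_{\Sph^2} v+C,
\]
yields
\begin{equation}\label{eq:coercive}
I_K(v)\geq\frac14\fint_{\Sph^2}\abs{\nabla v}^2-\log\max K-C.
\end{equation}

Let $\phi_\tau$ be the M\"obius map $(s,\theta)\mapsto(s+\tau,\theta)$. The map $u\mapsto u_{\phi_\tau}$ is an affine isometry of $\mathcal H$, and it preserves the first term of $I_K$ (see \cite{Onofri}). Therefore
\begin{equation}\label{eq:invariance}
I_K(u)=I_{K\circ\phi_\tau}(u_{\phi_\tau}).
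\end{equation}
Since $b(u_{\phi_\tau})\to\mp1$ as $\tau\to\pm\infty$, every $u$ can be balanced by some $\phi_\tau$. In particular, $I_K$ is bounded from below.

\begin{lemma}\label{lem:PS}
The functional $I_K$ satisfies the Palais--Smale condition on $\mathcal H$ at every level other than $-\log K(N)$ and $-\log K(S)$.
\end{lemma}

\begin{proof}
Let $u_j$ be a Palais--Smale sequence at a level $E$. Choose $\tau_j$ so that $v_j=(u_j)_{\phi_{\tau_j}}$ is balanced, and take the representative of $v_j$ with zero mean. With $K_j=K\circ\phi_{\tau_j}$, identity \eqref{eq:invariance} gives $I_{K_j}(v_j)\to E$ and $I_{K_j}'(v_j)\to0$. By \eqref{eq:coercive} and the Moser--Trudinger inequality, we may assume that $v_j\rightharpoonup v$ in $H^1$ and $e^{2v_j}\to e^{2v}$ in $L^2$. We may also assume that $\tau_j\to\tau\in[-\infty,\infty]$, so that $K_j$ converges boundedly and almost everywhere to some $K_\infty$. Testing $I'_{K_j}(v_j)$ with $v_j-v$, we find that $v_j\to v$ strongly. Thus $v$ is a balanced critical point of $I_{K_\infty}$ at the level $E$.

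If $\tau$ is finite, then $u_j$ converges. Otherwise $K_\infty$ is one of the constants $K(N)$, $K(S)$. In this case $v=0$ and $E=-\log K_\infty$.
\end{proof}

\begin{proposition}\label{pr:exist}
If $K(N)=K(S)$, then \eqref{eq:two} has a rotationally symmetric solution.
\end{proposition}

\begin{proof}
Multiplying $K$ by a constant, we may assume that $K(N)=K(S)=1$. The functions $z_\tau=\log\abs{\phi_{-\tau}'}$ satisfy
\begin{equation}\label{eq:test}
I_K(z_\tau)=-\log\fint_{\Sph^2}K\circ\phi_\tau,
\end{equation}
so that $I_K(z_\tau)\to0$ and $b(z_\tau)\to\pm1$ as $\tau\to\pm\infty$. Set
\[
E_0=\inf_{\mathcal H}I_K\leq0,\qquad E_1=\inf\{I_K(v):\ v\in\mathcal H,\ b(v)=0\}\geq E_0 .
\]
The second infimum is attained, by \eqref{eq:coercive} and the weak continuity of $b$.

If $E_0<0$, Ekeland's principle and Lemma \ref{lem:PS} provide a global minimizer. If $E_0=E_1=0$, the constrained minimizer is a global one. Finally, suppose that $E_1>0$. For $\tau$ large we have $I_K(z_{\pm\tau})<E_1$, and every path from $z_{-\tau}$ to $z_\tau$ crosses $\{b=0\}$. The corresponding mountain pass level is at least $E_1>0$, and it is a critical value by Lemma \ref{lem:PS}.
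\end{proof}

\section{Proof of Theorem \ref{th:poly}}

We deduce Theorem \ref{th:poly} from an obstruction that applies to profiles with a single change of monotonicity.

\begin{theorem}\label{th:unimodal}
Let $n\geq2$ and let $F=f(x_{n+1})$ be admissible. Assume that $f'\geq0$ in $(-1,t_*)$ and $f'\leq0$ in $(t_*,1)$ for some $t_*\in(-1,1)$, and that
\begin{equation}\label{eq:Lambda}
\Lambda(f)=\int_{-1}^1f'(t)\left(\frac{1+t}{1-t}\right)^{n/2}dt>0 .
\end{equation}
Then $1+\delta F$ is not a curvature if $\delta\neq0$ is small enough.
\end{theorem}

\begin{proof}
Suppose that there are solutions for a sequence $\delta_j\to0$, $\delta_j\neq0$. By Proposition \ref{pr:small} and Lemma \ref{lem:KW}, along a subsequence the identities \eqref{eq:KW1} and \eqref{eq:KW2} hold with $\tanh s_0=t_*$, with parameters $\sigma_j,\rho_j$, and with weights satisfying $\eta_j=\sup\abs{w_j-1}\to0$. We drop the index $j$, and we translate the variable $s$ so that $s_0=0$. The assumptions now say that $k$ and $k'$ are bounded, and that
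\[
q(s):=-k'(s)\sinh s\geq0,\qquad \Lambda:=\int_\R k'(s)e^{ns}\,ds>0.
\]
In particular, $q\not\equiv0$ and
\begin{equation}\label{eq:compare}
\int_0^\infty\abs{k'}e^{ns}\,ds<\int_{-\infty}^0\abs{k'}e^{ns}\,ds\leq\int_{-\infty}^0\abs{k'}\,ds<\infty .
\end{equation}

Let $M_1(s)=\int_{\Sph^{n-1}}\theta_1D^{-n}d\theta$. Comparing $\theta$ with $-\theta$, we see that $M_1\geq0$, with strict inequality if $\rho>0$. The two identities imply
\begin{equation}\label{eq:approx}
\abs{\int_\R k'M}\leq\eta\int_\R\abs{k'}M,\qquad\int_\R qM_1\leq\eta\int_\R qM.
\end{equation}
By Lemma \ref{lem:kernel}(b) we have $M\leq2M_1+Ce^{-n\abs{s-\sigma}}$. Hence, as soon as $\eta\leq1/4$, the second inequality in \eqref{eq:approx} gives
\begin{equation}\label{eq:qM}
\int_\R qM\leq C\int_\R q(s)\,e^{-n\abs{s-\sigma}}\,ds .
\end{equation}
Passing to a subsequence, $\sigma\to\sigma_\infty\in[-\infty,\infty]$ and $\rho\to\rho_\infty\in[0,1]$. We set $\omega=2^n\vert\Sph^{n-1}\vert$ and distinguish three cases.

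\medskip

\noindent\textit{Case 1: $\sigma_\infty$ is finite.} The right-hand side of \eqref{eq:qM} stays bounded, so $\int qM_1\to0$ by \eqref{eq:approx}. If $\rho_\infty$ were positive, $M_1(s)$ would have a positive limit for every $s\neq\sigma_\infty$, contradicting Fatou's lemma. Thus $\rho_\infty=0$, and dominated convergence in the first inequality of \eqref{eq:approx} yields
\[
\int_\R k'(s)e^{ns}G(s)\,ds=0,\qquad\text{where }G(s)=\left(e^s\cosh(s-\sigma_\infty)\right)^{-n}.
\]
The function $G$ is positive and decreasing, so $k'(s)(G(s)-G(0))\geq0$. Therefore the integral is at least $G(0)\Lambda>0$, a contradiction.

\medskip

\noindent\textit{Case 2: $\sigma_\infty=-\infty$.} Now $e^{-n\sigma}M(s)\to\omega e^{-ns}$ for every $s$, and $e^{-n\sigma}M(s)\leq Ce^{-ns}$ for $s>0$ by Lemma \ref{lem:kernel}(a). According to \eqref{eq:approx},
\[
(1-\eta)\int_{-\infty}^0\abs{k'}M\leq(1+\eta)\int_0^\infty\abs{k'}M.
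\]
We multiply by $e^{-n\sigma}$, and use Fatou's lemma on the left and dominated convergence on the right. We obtain
\[
\int_{-\infty}^0\abs{k'}e^{ns}\leq\int_{-\infty}^0\abs{k'}e^{-ns}\leq\int_0^\infty\abs{k'}e^{-ns}\leq\int_0^\infty\abs{k'}e^{ns},
\]
which contradicts \eqref{eq:compare}.

\medskip

\noindent\textit{Case 3: $\sigma_\infty=+\infty$.} Here $e^{n\sigma}M(s)\to\omega e^{ns}$ for every $s$, and $e^{n\sigma}M(s)\leq Ce^{ns}$ if $\abs{s-\sigma}\geq1$. By \eqref{eq:compare} and dominated convergence,
\begin{equation}\label{eq:far}
e^{n\sigma}\int_{\abs{s-\sigma}\geq1}k'M\to\omega\Lambda,\qquad e^{n\sigma}\int_{\abs{s-\sigma}\geq1}\abs{k'}M\leq C.
\end{equation}
On the remaining interval we have $\abs{k'}\leq Ce^{-\sigma}q$, so \eqref{eq:qM} gives
\[
e^{n\sigma}\int_{\abs{s-\sigma}<1}\abs{k'}M\leq Ce^{(n-1)\sigma}\int_\R q\,e^{-n\abs{s-\sigma}}\leq C\int_\R q\,e^{(n-1)s}e^{-\abs{s-\sigma}}.
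\]
The function $q\,e^{(n-1)s}$ is integrable, by \eqref{eq:compare} and because $n\geq2$. Hence the last integral tends to zero. Combining this with \eqref{eq:far} and the first inequality in \eqref{eq:approx}, we get $\Lambda=0$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poly}]
Let $m$ be the integer part of $n/2$, and define $p$ by $p(0)=0$ and
\begin{equation}\label{eq:p}
p'(t)=(1+t)^{m-1}(t_*-t)^{2m-1}(1-t)^m.
\end{equation}
The integral $\Lambda(p)$ converges, depends continuously on $t_*$, and is positive for $t_*=1$. So we can fix $t_*\in(-1,1)$ with $\Lambda(p)>0$, and then $p'$ changes sign at $t_*$.

The critical set of $F=p(x_{n+1})$ consists of $S$, the parallel $\{x_{n+1}=t_*\}$ and $N$. The orders of flatness there are $\alpha=2m$, $2m$ and $2m+2$, respectively, all of them at least $n-1>\beta$. At a small distance $r$ from one of these sets, we have $\abs{\nabla F}\asymp r^{\alpha-1}$ and $\vert\nabla^\ell F\vert\leq Cr^{\alpha-\ell}$ for $2\leq\ell\leq n-2$. Since $\frac{\alpha-\ell}{\alpha-1}\geq\frac{\beta-\ell}{\beta-1}$, the function $F$ is admissible, and Theorem \ref{th:unimodal} applies.

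If $n=2$ or $n=3$, then $m=1$ and
\[
\Lambda(p)=\int_{-1}^1(t_*-t)(1+t)^{\frac n2}(1-t)^{1-\frac n2}\,dt=c_n\left(t_*-\frac{n-1}{3}\right),\qquad c_n>0.
\]
Thus $t_*=3/4$ works in both dimensions, and it gives $24p(t)=8t^3-21t^2+18t$.
\end{proof}

\begin{remark}
If the last factor in \eqref{eq:p} is replaced by $(1-t)^{\alpha/2-1}$, the same proof gives examples of class $C^n$ whose order of flatness at $N$ is any prescribed $\alpha>n$. Hence the upper endpoint of the interval $(n-2,n)$ in \cite{CL01} cannot be replaced by a larger number.
\end{remark}

\begin{remark}
On $\Sph^2$, the sign in \eqref{eq:Lambda} is the right threshold. Let $f$ be smooth, with the monotonicity required in Theorem \ref{th:unimodal}, and let $\tilde f(t)=f(-t)$. For small $\delta>0$, the function $K=1+\delta f(x_3)$ is not a curvature if $\Lambda(f)>0$ or $\Lambda(\tilde f)>0$. It is a curvature if both numbers are negative, the value $-\infty$ being allowed. Indeed, by monotone convergence, $\Gamma(\tau)=\fint K\circ\phi_\tau$ satisfies
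\[
e^{2\tau}\Gamma'(\tau)=\frac\delta2\int_\R\frac{e^{2\tau}k'(s)}{\cosh^2(s-\tau)}\,ds\to2\delta\Lambda(f)<0\quad\text{as }\tau\to+\infty.
\]
So $\sup\Gamma>K(N)$, and in the same way $\sup\Gamma>K(S)$. By \eqref{eq:test} and Lemma \ref{lem:PS}, $I_K$ attains its infimum on $\mathcal H$.
\end{remark}

\section{Proof of Theorems \ref{th:shape} and \ref{th:alldim}}

Let $n\geq2$ and let $f$ be smooth and piecewise monotone, with $f(-1)\neq f(1)$. We begin by constructing the reparametrizations.

Choose $-1=t_0<t_1<\dots<t_m=1$ such that $f$ is monotone and non-constant on each $[t_{i-1},t_i]$. If $f$ is analytic, we include all its critical points among the $t_i$. Next, pick $t_*\in(t_0,t_1)$ such that $f(t_*)$ differs from all the values $f(t_i)$, and label the pieces as follows:
\[
T_1=[t_*,t_1],\qquad T_i=[t_{i-1},t_i]\quad(2\leq i\leq m),\qquad T_{m+1}=[-1,t_*].
\]
Let $a_i$ be the increment of $f$ across $T_i$, from left to right. The sum $a_1+\dots+a_i$ equals $f(t_i)-f(t_*)$ for $i\leq m$, and $f(1)-f(-1)$ for $i=m+1$. Therefore
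\begin{equation}\label{eq:sums}
a_i\neq0\quad\text{and}\quad a_1+\dots+a_i\neq0\qquad\text{for }1\leq i\leq m+1.
\end{equation}

For $0<\lambda<1/4$, set $\lambda_i=\lambda^{m+2-i}$, so that $\lambda_1\ll\dots\ll\lambda_{m+1}\ll1$ as $\lambda\to0$. Consider the disjoint intervals
\[
J_i=[\lambda_i,2\lambda_i]\quad(1\leq i\leq m),\qquad J_{m+1}=[-2\lambda_{m+1},-\lambda_{m+1}].
\]
Let $\chi$ be the increasing bijection of $[0,1]$ whose derivative is a multiple of $\exp\left(-\frac1y-\frac1{1-y}\right)$. We define $H_\lambda:\R\to[-1,1]$ by mapping each $J_i$ onto $T_i$ through an increasing affine copy of $\chi$, and extending by constants on the rest of the line. This function is smooth, non-decreasing, and equal to $\pm1$ near $\pm\infty$. Hence $h_\lambda(\tanh s)=H_\lambda(s)$ defines a reparametrization $h_\lambda$. The function $k_\lambda=f\circ H_\lambda$ has profile $f\circ h_\lambda$. Its derivative vanishes outside the intervals $J_i$, does not change sign on any of them, and satisfies $\int_{J_i}k_\lambda'=a_i$.

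\begin{proposition}\label{pr:scales}
Let $\lambda\to0$ along a sequence. For each $\lambda$, let $u^\lambda$ be a solution for $\gamma_\lambda+\delta_\lambda k_\lambda(s)$, where $\gamma_\lambda$ and $\delta_\lambda\neq0$ are constants, and let $\varphi_\lambda$ be a M\"obius map. Then the functions $v_\lambda=(u^\lambda)_{\varphi_\lambda}$ do not converge uniformly.
\end{proposition}

\begin{proof}
Assume that they do. Then they are uniformly bounded and equicontinuous. We apply Lemma \ref{lem:KW} with $s_0=0$, and omit the dependence of $\psi,\sigma,\e$ and $w$ on $\lambda$. In terms of
\[
P_0(s)=\int_{\Sph^{n-1}}wD^{-n}\,d\theta,\qquad P_1(s)=\int_{\Sph^{n-1}}\theta_1\,wD^{-n}\,d\theta,
\]
the two identities read
\begin{equation}\label{eq:bands}
\sum_{l=1}^{m+1}\int_{J_l}k_\lambda'\,P_0\,ds=0,\qquad\sum_{l=1}^{m+1}\int_{J_l}k_\lambda'\,P_1\sinh s\,ds=0.
\end{equation}
Since $w\asymp1$, Lemma \ref{lem:kernel}(b) gives $P_0\asymp M$ and $cM-C\leq P_1\leq CM$. By Lemma \ref{lem:kernel}(a), there is $d_0>0$, independent of $\lambda$, such that
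\begin{equation}\label{eq:P}
P_0(s)\asymp P_1(s)\asymp d(s)^{-n-1}\qquad\text{whenever }d(s)\leq d_0 .
\end{equation}

Put $r=d(0)=\abs\sigma+\e$, and observe that
\begin{equation}\label{eq:d}
\big\vert r-\abs s\big\vert\leq d(s)\leq r+\abs s.
\end{equation}
In particular, if $r\to0$, then \eqref{eq:P} eventually holds on all the intervals $J_l$. Along a subsequence, each quotient $r/\lambda_i$ has a limit in $[0,\infty]$. Looking at the first index for which this limit is finite, if there is one, we see that one of the following cases occurs.

\medskip

\noindent\textit{Case 1: $r\asymp\lambda_i$ for some $i$, or else $r=o(\lambda_1)$ and $i=1$.} Here $r\to0$, and we use the second identity in \eqref{eq:bands}. On $J_i$ the integrand does not change sign, and $d(s)\leq C\lambda_i$ by \eqref{eq:d}. Thus \eqref{eq:P} gives
\[
\abs{\int_{J_i}k_\lambda'\,P_1\sinh s\,ds}\geq c\abs{a_i}\lambda_i^{-n}.
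\]
If $l<i$, then $d(s)\geq r/2\geq c\lambda_i$ on $J_l$, so the $l$-th term is $O(\lambda_l\lambda_i^{-n-1})$. If $l>i$, then $d(s)\geq\lambda_l/2$ on $J_l$, so the $l$-th term is $O(\lambda_l^{-n})$. All these terms are $o(\lambda_i^{-n})$. Since $a_i\neq0$, the sum cannot vanish.

\medskip

\noindent\textit{Case 2: $\lambda_i=o(r)$ for some $i$, and either $i=m+1$ or $r=o(\lambda_{i+1})$.} This time we use the first identity in \eqref{eq:bands}. For $\abs s\leq2\lambda_i$ we have $d(s)\geq r/2$. By \eqref{eq:round}, the curve $s\mapsto\psi(s,\theta)$ has speed $\e/D$ in $(\Sph^n,g_0)$. Hence Lemma \ref{lem:kernel}(c) gives
\[
\abs{\log\frac{D(s,\theta)}{D(0,\theta)}}+\dist\left(\psi(s,\theta),\psi(0,\theta)\right)\leq C\lambda_i\left(1+\frac1r\right)\to0,
\]
uniformly in $\theta$ and in $\abs s\leq2\lambda_i$. Recall that $w=\exp(n\,v_\lambda\circ\psi)$, with $v_\lambda$ equicontinuous. We deduce that $P_0(s)=(1+o(1))P_0(0)$ uniformly on $J_1\cup\dots\cup J_i$, and so
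\[
\sum_{l=1}^{i}\int_{J_l}k_\lambda'\,P_0\,ds=\left(a_1+\dots+a_i+o(1)\right)P_0(0).
\]
If $i=m+1$, there are no other terms. If $i\leq m$, then $r\to0$ and $P_0(0)\geq cr^{-n-1}$ by \eqref{eq:P}. For $l>i$ we have $d(s)\geq\lambda_l/2$ on $J_l$, so the $l$-th term is $O(\lambda_l^{-n-1})=o(P_0(0))$. In both situations \eqref{eq:bands} forces $a_1+\dots+a_i=0$, contradicting \eqref{eq:sums}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shape}]
Every reparametrization fixes $\pm1$, so (ii) implies (i) by Proposition \ref{pr:exist}.

Conversely, let $f(-1)\neq f(1)$, and suppose that $k_\lambda$ is a curvature along a sequence $\lambda\to0$. We have $0<\min f\leq k_\lambda\leq\max f$. By Proposition \ref{pr:two} and the Arzel\`a--Ascoli theorem, a subsequence of the balanced solutions converges uniformly. This contradicts Proposition \ref{pr:scales}. Hence $f(h_\lambda(x_3))$ is not a curvature for any sufficiently small $\lambda$.
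\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alldim}]
We first check that, for each fixed $\lambda$, the function $k_\lambda(s)$ is admissible on $\Sph^n$. It is locally constant outside the intervals $J_i$. Its derivative does not vanish in their interiors, because the partition contains all the critical points of $f$. Consider an endpoint of $J_i$, let $y$ be the distance to it divided by $\lambda_i$, and let $\bar t$ be the corresponding endpoint of $T_i$. As $y\to0^+$ inside $J_i$, both $\abs{H_\lambda-\bar t}$ and $H'_\lambda$ are of the form $e^{-(1+o(1))/y}$, and each higher derivative of $H_\lambda$ is bounded by an expression of the same form. By analyticity, $f-f(\bar t)$ vanishes at $\bar t$ to a finite order $\alpha\geq1$. Therefore
\[
\abs{k_\lambda'}=e^{-(\alpha+o(1))/y},\qquad\big\vert k_\lambda^{(\ell)}\big\vert\leq e^{-(\alpha+o(1))/y}\quad(\ell\geq2).
\]
Since the exponents in \eqref{eq:flat} are smaller than one, $k_\lambda$ is admissible.

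Suppose now that the conclusion of the theorem fails for every $h_\lambda$. Then, for each $\lambda$, the function $1+\delta k_\lambda$ is a curvature for some sequence $\delta\to0$, $\delta\neq0$. By Proposition \ref{pr:small}, we can choose $\delta_\lambda\neq0$, a solution $u^\lambda$ for $1+\delta_\lambda k_\lambda$, and a M\"obius map $\varphi_\lambda$ such that
\[
\big\Vert(u^\lambda)_{\varphi_\lambda}\big\Vert_{L^\infty(\Sph^n)}\leq\lambda.
\]
Letting $\lambda\to0$, we contradict Proposition \ref{pr:scales}.
\end{proof}

\end{document}
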